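# A short proof of the strong-confinement limit for the nonlocal-interaction equation on sets of positive reach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patacchini and Slepčev proved that Wasserstein gradient flows of an interaction energy penalized by $\varepsilon^{-1}\operatorname{dist}(\cdot,M)^2$ converge to the flow constrained to a compact set $M$ of positive reach. We give a direct proof. The confining force becomes bounded, up to a small error, after a short initial layer. This yields one inequality, which shows both that the flows are Cauchy and that their limit is a gradient flow. The proof gives a rate and needs no assumption on the initial energies. The same inequality yields uniqueness and first-order convergence of their projection scheme.

## 1. The theorem

Let $M\subset\mathbb R^d$ be a nonempty compact set of positive reach, with distance function $d_M$. Fix $0<\eta<\operatorname{reach}(M)$, so that every $x$ with $d_M(x)\le\eta$ has a unique nearest point in $M$. Let $W\in C^1(\mathbb R^d)$ be even, with $|W(x)|\le C(1+|x|^2)$ and with $W+\frac\lambda2|\cdot|^2$ convex for some $\lambda\ge0$.

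On the Wasserstein space $(\mathcal P_2(\mathbb R^d),d_2)$ define
$$
\mathcal W(\mu)=\frac12\iint W(x-y)\,d\mu(x)\,d\mu(y),\qquad
\mathcal E_\varepsilon(\mu)=\mathcal W(\mu)+\frac1\varepsilon\int d_M^2\,d\mu .
$$
Let $\mathcal E=\mathcal W$ on $\mathcal P(M)$ and $\mathcal E=+\infty$ elsewhere.

As in [PS], a *gradient flow* of $\mathcal F\in\{\mathcal E_\varepsilon,\mathcal E\}$ is a curve of maximal slope. This is a curve $\rho\in AC^2([0,\infty);\mathcal P_2(\mathbb R^d))$ of finite energy such that
$$
\mathcal F(\rho_t)-\mathcal F(\rho_s)+\frac12\int_s^t\Big(|\rho'|(r)^2+|\partial\mathcal F|(\rho_r)^2\Big)\,dr\le0\qquad(0\le s\le t).\tag{1}
$$
Here $|\rho'|$ is the metric derivative, and $|\partial\mathcal F|(\mu)=\limsup_{\sigma\to\mu}(\mathcal F(\mu)-\mathcal F(\sigma))_+/d_2(\mu,\sigma)$ is the local slope.

**Theorem 1.** *Let $\bar\rho\in\mathcal P(M)$, and let $\rho^\varepsilon$ be gradient flows of $\mathcal E_\varepsilon$ with $\delta_\varepsilon:=d_2(\rho^\varepsilon_0,\bar\rho)\to0$ as $\varepsilon\to0$. Then there is a gradient flow $\rho$ of $\mathcal E$, with $\rho_0=\bar\rho$ and $\rho_t\in\mathcal P(M)$ for all $t$, such that for every $T>0$ and all small $\varepsilon$,*
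$$
\sup_{0\le t\le T}d_2(\rho^\varepsilon_t,\rho_t)\le C\,(\sqrt\varepsilon+\delta_\varepsilon).
$$

Throughout, $C$ denotes constants that depend only on $M$, $W$ and $T$.

### Previous results

The convergence, without a rate, is the main theorem of Patacchini and Slepčev [PS, Theorem 1.4]. They assume in addition that $W$ is $C^2$ and bounded below, and that $\limsup\mathcal E_\varepsilon(\rho_0^\varepsilon)\le\mathcal E(\bar\rho)$. Theirs is the only proof I know. It consists of:

- $\Gamma$-convergence of the energies;
- compactness of the flows;
- a liminf inequality for the slopes, proved by building competitors from three-marginal transport plans and using lower semicontinuity of $|\partial\mathcal E|$;
- the Sandier–Serfaty theorem;
- the stability theorem of Carrillo, Slepčev and Wu [CSW], to pass from subsequences to the whole family.

The paper [CSW] proves well-posedness of the constrained equation and characterizes it by an evolution variational inequality (EVI). Wasserstein error bounds for penalization with convex constraints and no interaction are in [CTH].

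The general stability theorems for EVI flows ([AGS, §11.2], [MS2]) require a common convexity constant, so they do not apply to $\mathcal E_\varepsilon$. In fact $\mathcal E_\varepsilon$ need not be semiconvex even for fixed $\varepsilon$. For $M=\{-1,1\}$, the function $d_M^2(x)=(|x|-1)^2$ has a concave corner.

### What is new

The proof below uses none of the five ingredients above, and no existence or uniqueness theory for the constrained equation. Apart from calculus, it uses only the representation of a Wasserstein curve by random paths and the exterior ball property of $M$. It gives a rate and removes the additional hypotheses. Sections 2 and 3 contain the whole proof. Section 4 deduces the second theorem of [PS] from the same comparison estimate.

Several ideas are borrowed. Proving that Yosida approximations are Cauchy is classical [B]. Bounding the penalty force through a differential inequality for $d_M$ comes from the theory of Moreau's sweeping process; see [T, MT] for prox-regular sets. Step 4 is the standard passage from an EVI to maximal slope [MS1], which we write out. The contribution here is to make these ideas work for curves of maximal slope with arbitrary data in $\mathcal P_2$. Such data may have unbounded support and may charge points with several nearest points in $M$.

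## 2. Tools

We write $\langle X,Y\rangle=\mathbb E[X\cdot Y]$ and $\|X\|^2=\langle X,X\rangle$ for random vectors in $L^2$. An energy evaluated at $X$ means the energy of the law of $X$.

**Random paths.** We use the superposition principle ([AGS, Theorems 8.2.1 and 8.3.1], [L]):

> If $\mu\in AC^2([0,T];\mathcal P_2(\mathbb R^d))$, there is a random absolutely continuous path $X$ such that $X_t$ has law $\mu_t$ for all $t$, and $\|\dot X_t\|=|\mu'|(t)$ for a.e. $t$.

Call $X$ a *lift* of $\mu$. Being a lift depends only on the law of the path. By the gluing lemma, any two random paths can be realized on one probability space so that their values at one chosen time are optimally coupled.

**The interaction force.** Semiconvexity says that
$$\nabla W(x)\cdot z\le W(x+z)-W(x)+\tfrac\lambda2|z|^2.$$
Maximizing over $|z|=1+|x|$ gives $|\nabla W(x)|\le C(1+|x|)$. Hence $\mathcal W$ is Lipschitz on bounded subsets of $\mathcal P_2$.

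For $X$ with law $\mu$, put $B(X)=(\nabla W*\mu)(X)$. Since $W$ is even, $B$ is the Gâteaux gradient of $\mathcal W$ on $L^2$. Since $M$ is bounded, there is $A\ge1$ with
$$
|B(X)|\le A\big(1+d_M(X)+\mathbb E\,d_M(X)\big).\tag{2}
$$
Averaging the semiconvexity inequality over two independent copies of $(X,Y)$ gives
$$
\langle B(X),Y-X\rangle\le\mathcal W(Y)-\mathcal W(X)+\lambda\|Y-X\|^2.\tag{3}
$$

**Normals.** A vector $n$ is *normal at* $q\in M$ if $n=c(z-q)$, where $c\ge0$ and $q$ is a nearest point of $M$ to $z$. The exterior ball property says that $d_M(q+\eta n)=\eta$ for every unit normal $n$ at $q$ ([F, Theorem 4.8]; a proof is recalled in the appendix). It implies that, for every normal $n$ at $q$ and **all** $x,y\in\mathbb R^d$,
$$
n\cdot(y-x)\le|n|\Big(|x-q|+d_M(y)+\frac{|y-x|^2}{2\eta}\Big).\tag{4}
$$
Indeed, let $|n|=1$ and $w=\eta n-(y-x)$. Then
$$
\eta=d_M(q+\eta n)\le d_M(y)+|x-q|+|w|,\qquad
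|w|\le\frac{\eta^2+|w|^2}{2\eta}=\eta-n\cdot(y-x)+\frac{|y-x|^2}{2\eta}.
$$

Let $p(x)$ be a Borel choice of nearest point, for instance the lexicographically first. Put $u(x)=(x-p(x))/d_M(x)$ off $M$, and $u=0$ on $M$. Along every absolutely continuous path $x_t$,
$$
\frac d{dt}d_M(x_t)=u(x_t)\cdot\dot x_t\quad\text{for a.e. }t.\tag{5}
$$
To see this, take $t$ at which both derivatives exist. If $x_t\in M$, then $s\mapsto d_M(x_s)$ has a minimum at $t$. Otherwise $s\mapsto|x_s-p(x_t)|-d_M(x_s)$ has a minimum at $t$. In either case (5) says that the derivative at this minimum is zero.

## 3. Proof of Theorem 1

Fix $T$. Take $\varepsilon\le1/(2A)$ so small that $\delta_\varepsilon\le1$, and let $X$ be any lift of $\rho^\varepsilon$ on $[0,T+1]$.

### Step 1. The particles solve the penalized equation

Put $G_t=B(X_t)+\frac2\varepsilon(X_t-p(X_t))$. As $h\downarrow0$,
$$
\mathcal E_\varepsilon(X_t-hG_t)\le\mathcal W(X_t-hG_t)+\tfrac1\varepsilon\|X_t-hG_t-p(X_t)\|^2
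=\mathcal E_\varepsilon(X_t)-h\|G_t\|^2+o(h).
$$
The law has moved by at most $h\|G_t\|$, so $|\partial\mathcal E_\varepsilon|(\rho_t^\varepsilon)\ge\|G_t\|$.

Differentiating along paths, with (5) and Fubini's theorem, gives
$$\mathcal E_\varepsilon(X_t)-\mathcal E_\varepsilon(X_0)=\int_0^t\langle G_r,\dot X_r\rangle\,dr.$$
Therefore (1) implies $\frac12\int_0^t\|\dot X_r+G_r\|^2\,dr\le0$. So, almost surely and for a.e. $t$,
$$
\dot X_t=-B(X_t)-\tfrac2\varepsilon D_t\,u(X_t),\qquad\text{where }D_t:=d_M(X_t).\tag{6}
$$

### Step 2. The force bound and the key inequality

By (2), (5) and (6),
$$\dot D_t\le A(1+D_t+\mathbb ED_t)-2D_t/\varepsilon .$$
Also $\|D_0\|\le\delta_\varepsilon\le1$, because $\bar\rho$ is supported in $M$. Taking expectations shows that $m(t)=\mathbb ED_t$ satisfies $m'\le A(1-2m)$, so $m\le1$. Hence $\dot D_t\le2A-D_t/\varepsilon$, and
$$
D_t\le2A\varepsilon+e^{-t/\varepsilon}D_0.\tag{7}
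$$
It follows that
$$\|\dot X_t\|\le A+\tfrac3\varepsilon\|D_t\|\le7A+\tfrac{3\delta_\varepsilon}\varepsilon e^{-t/\varepsilon}.$$

We skip the initial layer by setting $Z_t=X_{t+\sqrt\varepsilon}$ for $0\le t\le T$. The cost is
$$
\|Z_t-X_t\|\le7A\sqrt\varepsilon+3\delta_\varepsilon.\tag{8}
$$
Since $e^{-1/\sqrt\varepsilon}\le6\varepsilon^{3/2}$, we have $\|\dot Z_t\|\le C$. Moreover, (6) and (7) give $\dot Z_t=-B(Z_t)-N_t$, where $N_t$ is normal at $p(Z_t)$ and
$$|N_t|=\tfrac2\varepsilon d_M(Z_t)\le4A+12\sqrt\varepsilon\,D_0 .$$

Split $N_t$ into two nonnegative multiples of $u(Z_t)$, of lengths at most $4A$ and $12\sqrt\varepsilon D_0$. Apply (4) to the first and Young's inequality to the second. For every $Y\in L^2$ we get
$$
N_t\cdot(Y-Z_t)\le4A\Big(d_M(Z_t)+d_M(Y)+\frac{|Y-Z_t|^2}{2\eta}\Big)+6\varepsilon D_0^2+6|Y-Z_t|^2 .
$$
Take expectations and add (3). With a constant $K=K(M,W)$ and with $a(t)=C\varepsilon$, the following holds for a.e. $t\in(0,T)$ and all $Y\in L^2$:
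$$
\begin{gathered}
\|\dot Z_t\|\le K,\qquad \mathbb E\,d_M(Z_t)\le a(t),\\
\langle\dot Z_t,Z_t-Y\rangle\le\mathcal W(Y)-\mathcal W(Z_t)+K\|Z_t-Y\|^2+K\,\mathbb E\,d_M(Y)+a(t).
\end{gathered}\tag{$*$}
$$

Suppose a random absolutely continuous path $Z$ satisfies $(*)$ on every probability space on which it is realized. We then call $t\mapsto\operatorname{law}(Z_t)$ an *approximate flow* with *defect* $\alpha=(\int_0^Ta\,dt)^{1/2}$. Since the lift $X$ was arbitrary, $\mu^\varepsilon_t:=\rho^\varepsilon_{t+\sqrt\varepsilon}$ is an approximate flow with defect $\alpha_\varepsilon=C\sqrt\varepsilon$.

### Step 3. The flows are Cauchy

Let $\mu,\tilde\mu$ be approximate flows with a common constant $K$ and defects $\alpha,\tilde\alpha$. Realize their paths $Z,\tilde Z$ with optimally coupled initial values. Add $(*)$ for $Z$ with $Y=\tilde Z_t$ to $(*)$ for $\tilde Z$ with $Y=Z_t$. The energies cancel, leaving
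$$
\frac12\frac d{dt}\|Z_t-\tilde Z_t\|^2\le2K\|Z_t-\tilde Z_t\|^2+(K+1)\big(a(t)+\tilde a(t)\big).
$$
By Gronwall's inequality,
$$
\sup_{0\le t\le T}d_2(\mu_t,\tilde\mu_t)\le C\big(d_2(\mu_0,\tilde\mu_0)+\alpha+\tilde\alpha\big).\tag{9}
$$
Apply this to $\mu^\varepsilon$ and $\mu^{\varepsilon'}$, and use (8):
$$
\sup_{0\le t\le T}d_2(\rho^\varepsilon_t,\rho^{\varepsilon'}_t)\le C\big(\sqrt\varepsilon+\delta_\varepsilon+\sqrt{\varepsilon'}+\delta_{\varepsilon'}\big).
$$
The space $\mathcal P_2(\mathbb R^d)$ is complete and $T$ is arbitrary. So $\rho^\varepsilon$ converges, at the stated rate, to a curve $\rho$ on $[0,\infty)$ with $\rho_0=\bar\rho$.

By (8), also $\mu^\varepsilon\to\rho$ uniformly on $[0,T]$. The first line of $(*)$ shows that $\rho$ is $K$-Lipschitz and that $\int_0^T\!\int d_M\,d\rho_t\,dt=0$. Hence $\rho_t\in\mathcal P(M)$ for all $t$, and $f(t):=\mathcal E(\rho_t)$ is Lipschitz.

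### Step 4. The limit is a gradient flow

Fix $\sigma\in\mathcal P(M)$ and $0\le s<s+h\le T$. Realize the path $Z$ of $\mu^\varepsilon$ together with a random vector $Y$ of law $\sigma$ that is optimally coupled to $Z_s$. Then $d_M(Y)=0$, and $\|Z_t-Y\|\le d_2(\mu^\varepsilon_s,\sigma)+Kh$ on $[s,s+h]$. Integrate $(*)$ over this interval, use $d_2(\mu^\varepsilon_{s+h},\sigma)\le\|Z_{s+h}-Y\|$, and let $\varepsilon\to0$:
$$
\tfrac12d_2^2(\rho_{s+h},\sigma)-\tfrac12d_2^2(\rho_s,\sigma)
\le\int_s^{s+h}\big(\mathcal E(\sigma)-f(t)\big)\,dt+Kh\big(d_2(\rho_s,\sigma)+Kh\big)^2.\tag{10}
$$

For almost every $s$, both $f'(s)$ and $v=|\rho'|(s)$ exist. Fix such an $s$ and use (10) twice.

- Take $\sigma=\rho_s$, divide by $h^2$ and let $h\downarrow0$. This gives $v^2\le-f'(s)$.
- Take any $\sigma\in\mathcal P(M)$, divide by $h$ and let $h\downarrow0$. By the triangle inequality, the left side has lower limit at least $-v\,d_2(\rho_s,\sigma)$. Thus
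$$\mathcal E(\rho_s)-\mathcal E(\sigma)\le v\,d_2(\rho_s,\sigma)+Kd_2^2(\rho_s,\sigma).$$
Since $\mathcal E=+\infty$ off $\mathcal P(M)$, this gives $|\partial\mathcal E|(\rho_s)\le v$.

Together these yield
$$f'(s)+\tfrac12|\rho'|(s)^2+\tfrac12|\partial\mathcal E|(\rho_s)^2\le0\quad\text{for a.e. }s>0 .$$
Integration gives (1), and in particular $f$ is nonincreasing. Since $\mathcal E$ is bounded on $\mathcal P(M)$, (1) also gives $|\rho'|\in L^2(0,\infty)$. So $\rho\in AC^2([0,\infty);\mathcal P_2(\mathbb R^d))$ is a gradient flow of $\mathcal E$. $\qquad\blacksquare$

**Remark.** For fixed $t>0$, (7) gives $\int d_M^2\,d\rho^\varepsilon_t=O(\varepsilon^2)$, which improves the bound $o(\varepsilon)$ in [PS]. In particular $\mathcal E_\varepsilon(\rho^\varepsilon_t)\to\mathcal E(\rho_t)$ for every $t>0$, even if the initial energies diverge.

## 4. Uniqueness and the projection scheme

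Theorem 1 does not depend on this section. Here we show that (9) also gives uniqueness and the second main result of [PS].

**Proposition 2.** *Every gradient flow $\rho$ of $\mathcal E$ is an approximate flow with defect $0$ and constant $K=K(M,W)$. Hence, by (9), it is determined by $\rho_0$.*

*Proof.* Let $X$ be any lift of $\rho$. For a.e. $t$, the curve $X$ is differentiable in $L^2$ at $t$, and differentiating (1) gives
$$
\langle b,\dot X_t\rangle+\tfrac12\|\dot X_t\|^2+\tfrac12g^2\le0,\qquad b:=B(X_t),\quad g:=|\partial\mathcal E|(\rho_t).\tag{11}
$$
Fix such a $t$. For $h>0$ put
$$V_h=\frac{p(X_t-hb)-X_t}h,\qquad N_h=-b-V_h.$$
Then $N_h$ is normal at $q=X_t+hV_h\in M$. Also $|N_h|\le|b|\le A$ and $|V_h|\le2A$.

By (4) with $x=q$ and $y=X_t$, we have $-N_h\cdot V_h\le Ch$. Using uniform continuity of $\nabla W$ on bounded sets and then the definition of $g$, we get
$$
\|V_h\|^2\le-\langle b,V_h\rangle+Ch=\frac{\mathcal E(X_t)-\mathcal E(X_t+hV_h)}h+o(1)\le g\|V_h\|+o(1).
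$$
So $V_h$ converges weakly in $L^2$, along a sequence $h\downarrow0$, to some $V$ with $\|V\|\le\min(g,2A)$. Put $N=-b-V$. Applying (4) to $N_h$ with $x=X_t$ and passing to the limit gives
$$
\langle N,Y-X_t\rangle\le A\,\mathbb E\,d_M(Y)+\tfrac A{2\eta}\|Y-X_t\|^2\qquad\text{for all }Y\in L^2.\tag{12}
$$
Taking $Y=X_{t\pm r}$ and letting $r\downarrow0$ shows that $\langle N,\dot X_t\rangle=0$. Thus $\langle b,\dot X_t\rangle=-\langle V,\dot X_t\rangle$, and (11) implies $\|\dot X_t-V\|^2\le0$. So $\dot X_t=-b-N$, and (3) and (12) give $(*)$ with $a=0$. $\qquad\blacksquare$

Now assume that $W\in C^2$. For $\nu\in\mathcal P(M)$, let $\Phi^\nu_s$ be the flow map of the unconstrained equation $\partial_s\mu=\operatorname{div}(\mu\,\nabla W*\mu)$ started from $\nu$. The projection scheme with step $\tau$ is defined by $\nu^\tau_0=\bar\rho$ and
$$
\nu^\tau_{k\tau+s}=\big(p\circ\Phi_s^{\nu^\tau_{k\tau}}\big)_\#\,\nu^\tau_{k\tau}\qquad(0<s\le\tau,\ k=0,1,\dots).
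$$

**Theorem 3** ([PS, Theorem 1.5], with its rate). *Let $\rho$ be the gradient flow of $\mathcal E$ starting from $\bar\rho\in\mathcal P(M)$. For small $\tau$,*
$$\sup_{0\le t\le T}d_2(\nu^\tau_t,\rho_t)\le C\tau .$$

*Proof.* All $O(\cdot)$ bounds below hold almost surely, with constants depending only on $M$ and $W$.

The map $B$ is Lipschitz on bounded subsets of $L^\infty$. Let $X_0$ have law $\bar\rho$. Given $X_k\in M$, for small $\tau$ the characteristic equation $\dot U_k=-B(U_k)$, $U_k(0)=X_k$, has a unique solution on $[0,\tau]$. It satisfies $U_k(s)=X_k-sB(X_k)+O(\tau^2)$. Set
$$
X_{k+1}=p(U_k(\tau)),\qquad V_k=\frac{X_{k+1}-X_k}\tau,\qquad N_k=\frac{U_k(\tau)-X_{k+1}}\tau .
$$
Then $N_k$ is normal at $X_{k+1}$, both $N_k$ and $V_k$ are $O(1)$, and
$$
V_k+N_k=-B(X_k)+O(\tau).\tag{13}
$$
Let $Z$ be the piecewise affine path with $Z_{k\tau}=X_k$. Since $\nu^\tau_{k\tau+s}$ is the law of $p(U_k(s))$, we have $d_2(\nu^\tau_t,\operatorname{law}Z_t)=O(\tau)$. By (9) and Proposition 2, it suffices to verify $(*)$ for $Z$ with defect at most $C\tau$.

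Let $k\tau<t<(k+1)\tau$ and $q=p(Z_t)$. Both $X_k$ and $X_{k+1}$ are within $O(\tau)$ of $q$, so (4) gives
$$
d_M(Z_t)=u(Z_t)\cdot(Z_t-q)\le\max_{j\in\{k,k+1\}}u(Z_t)\cdot(X_j-q)\le C\tau^2 .
$$
By (13), $\dot Z_t=-B(Z_t)-N_k+O(\tau)$. By (4) at $X_{k+1}$,
$$
\begin{aligned}
N_k\cdot(Y-Z_t)&\le N_k\cdot(Y-X_{k+1})+\tau|N_k\cdot V_k|\\
&\le C\big(d_M(Y)+|Y-Z_t|^2+\tau^2\big)+\tau|N_k\cdot V_k| .
\end{aligned}
$$
With (3) and Young's inequality, this proves $(*)$ with $a(t)=C\tau^2+\tau\,\mathbb E|N_k\cdot V_k|$.

It remains to sum the last term. For $k\ge1$, (4) gives $N_k\cdot V_k\ge-C\tau$ and $N_{k-1}\cdot V_k\le C\tau$. Together with (13), these imply
$$
\begin{aligned}
|N_k\cdot V_k|&\le(N_k-N_{k-1})\cdot V_k+C\tau\\
&\le(V_{k-1}-V_k)\cdot V_k+C\tau\\
&\le\tfrac12|V_{k-1}|^2-\tfrac12|V_k|^2+C\tau .
\end{aligned}
$$
The sum telescopes, so $\sum_{0\le k\le T/\tau}|N_k\cdot V_k|\le C$. Hence $\int_0^Ta\,dt\le C\tau^2$. $\qquad\blacksquare$

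Applying Steps 3 and 4 to these paths $Z$ also shows that the gradient flow of $\mathcal E$ exists for every $\bar\rho\in\mathcal P(M)$.

## Appendix. Two standard background facts

**The exterior ball property.** Let $n$ be a unit normal at $q$. Choose $0<s<\eta$ so small that $z=q+sn$ satisfies $d_M(z)=s$. For $0<\theta<1$, maximize $d_M(y)-\theta|y-z|$ over the ball $|y-z|\le\eta-s$.

A maximizer $y$ has $s\le d_M(y)\le\eta$. It therefore has a unique nearest point, so $d_M$ is differentiable at $y$ with a gradient of length $1>\theta$. Hence $y$ lies on the boundary of the ball, and $d_M(y)\ge s+\theta(\eta-s)$. Letting $\theta\uparrow1$ gives a boundary point $y$ with
$$\eta\le d_M(y)\le|y-q|\le|y-z|+|z-q|=\eta .$$
Equality forces $y=q+\eta n$ and $d_M(y)=\eta$.

**The slopes are strong upper gradients.** This is part of the terminology of [PS] and was not used above. The slopes are Borel, since on the domain of the energy they are decreasing limits of lower semicontinuous functions.

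For $\mathcal E_\varepsilon$, the slope bound and the chain rule in Step 1 hold along every $AC^2$ curve, and they give the claim.

For $\mathcal E$, the slope is $+\infty$ off the closed set $\mathcal P(M)$. So a curve $\mu$ with $\int|\partial\mathcal E|(\mu)\,|\mu'|<\infty$ either is constant or stays in $\mathcal P(M)$. In the second case $\mathcal E\circ\mu$ is absolutely continuous, and $|(\mathcal E\circ\mu)'|\le|\partial\mathcal E|(\mu)\,|\mu'|$ a.e. by the definition of the slope.
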